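\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hn}{\mathcal{H}_n(q)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Semisimplicity of Hecke-Clifford superalgebras]
{A short proof of the semisimplicity criterion for Hecke-Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q^2$ be a root of unity of order $h\geq 3$. Chen and Wan proved that the
Hecke-Clifford superalgebra $\mathcal{H}_n(q)$ is semisimple exactly when $h>n$
for odd $h$, and exactly when $h>2n$ for even $h$. In this article, both
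directions are proved without constructing or classifying the irreducible
$\mathcal{H}_n(q)$-modules. Sufficiency comes from a Markov trace which is
non-degenerate and yet vanishes on the radical. Necessity comes from a single
module whose endomorphism algebra is the algebra of dual numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The Hecke-Clifford superalgebra $\Hn$ was introduced by Olshanski \cite{Ol}. It
is generated by a Clifford algebra together with the Iwahori-Hecke algebra $H_n$
of the symmetric group $\mathfrak{S}_n$, and it is semisimple for generic $q$ by
the work of Jones and Nazarov \cite{JN}. When $q^2$ has finite order $h\geq 3$,
Chen and Wan \cite[Theorem 6.11]{CW} showed that semisimplicity is equivalent to
$h>n$ if $h$ is odd, and to $h>2n$ if $h$ is even. In both cases the inequality
says that
\begin{equation}\label{eq:cond}
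q^{4d}\neq 1\qquad\text{for all }1\leq d\leq n.
\end{equation}
Our purpose is to give a short and elementary proof of this criterion, see
Theorem~\ref{thm:main}.

\subsection{}
The known proofs need a good deal of the representation theory of $\Hn$.
Sufficiency is due to Shi and Wan \cite{SW}, who build the irreducible modules
on shifted tableaux and add up the squares of their dimensions. For necessity,
Chen and Wan first classify the irreducible completely splittable modules of the
affine Hecke-Clifford superalgebra. They then count dimensions at the first $n$
for which \eqref{eq:cond} fails, and reach larger $n$ through the modular
branching rules of \cite{BK,Ts}.

Two other approaches also cover cyclotomic quotients of higher level. Shi
\cite{Sh} computes Schur elements, and needs an extra hypothesis in the case of
$\Hn$. Li and Shi \cite{LS2} obtain the criterion at all levels from the
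Kang-Kashiwara-Tsuchioka isomorphism, Frobenius forms on cyclotomic quiver Hecke
superalgebras, and a combinatorial study of the defect.

\subsection{}
We use only two known results about Hecke-type algebras: the standard basis of
$\Hn$, and Young's seminormal form for the ordinary Hecke algebra $H_n$. In
particular, the classification of completely splittable modules in \cite{CW} is
neither used nor reproved here.

For sufficiency we define a trace $t$ on $\Hn$ and read \eqref{eq:cond} as the
pair of conditions $q^{2d}\neq 1$ and $q^{2d}\neq -1$. Every even element of
$\Hn$ is congruent to an element of $H_n$ modulo commutators. The first
condition makes $H_n$ semisimple, and this forces $t$ to vanish on the radical
of $\Hn$. On the other hand, the last Clifford generator anticommutes with the
last Jucys-Murphy element of $H_n$ on any ideal killed by $t$. The second
condition makes this impossible unless the ideal is zero. So the radical is
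zero.

For necessity we induce the trivial $H_m$-module to $\mathcal{H}_m(q)$. If
$q^{4m}=1$, its endomorphism algebra is $\F[x]/(x^2)$. A bimodule projection
then carries non-semisimplicity to every $n\geq m$.

\subsection{}
Several ingredients have appeared before, although we prove them all. Wan and
Wang \cite{WW} constructed a trace on $\Hn$ which is non-degenerate for generic
$q$, and Lemma~\ref{lem:cocenter} is a weak form of their description of trace
functions. Our construction of $t$ follows that of Ocneanu's trace on $H_n$ (cf.
\cite{Jo}). A Markov trace in the Hecke-Clifford setting is also used in
\cite{EW}. Lemmas~\ref{lem:decomp} and~\ref{lem:K} are level one versions of the
cyclotomic Mackey decomposition and the Frobenius property in \cite{BK}. The
existence of a symmetrizing form on $\Hn$ under \eqref{eq:cond} was proved by Li
and Shi \cite{LS1} by means of seminormal bases of $\Hn$; see
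Remark~\ref{rem:JM}. The endomorphism in Proposition~\ref{prop:nonss} occurs in
the work of Mori \cite{Mo} and of Du and Wan \cite{DW}.

Our contribution is the observation that these ingredients already decide
semisimplicity, together with a direct proof that $t$ is non-degenerate.

\subsection{}
Section~\ref{sec:basics} collects the preliminaries. The trace is studied in
Section~\ref{sec:trace}, and the criterion is proved in
Section~\ref{sec:criterion}.

We work over an algebraically closed field $\F$ of characteristic different from
$2$. We fix $q\in\F^*$ with $q^4\neq 1$, write $h\in\{3,4,\ldots\}\cup\{\infty\}$
for the order of $q^2$, and put
\[
\ep=q-q^{-1},\qquad z=\ep/2 .
\]
As in \cite{CW}, a superalgebra is called semisimple if its underlying algebra
is. Accordingly, modules, homomorphisms, ideals and commutators are taken in the
ungraded sense.

\section{Basics on the Hecke-Clifford superalgebra $\Hn$}\label{sec:basics}

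\subsection{Idempotents and commutators}
For a finite dimensional $\F$-algebra $A$, let $\rad A$ be its Jacobson radical
and let $[A,A]$ be the span of all $ab-ba$. The following fact is standard.

\begin{lem}\label{lem:idem}
If $a\in\rad A$ is congruent modulo $[A,A]$ to a linear combination of
idempotents, then $a\in[A,A]$.
\end{lem}

\begin{proof}
Let $V_1,\ldots,V_r$ be the irreducible $A$-modules, and choose idempotents
$e_i$ such that $Ae_i$ is the projective cover of $V_i$. Every idempotent is a
sum of primitive ones. A primitive idempotent $e$ satisfies $Ae\cong Ae_i$ for
some $i$, so $e=xy$ and $e_i=yx$ for some $x,y\in A$. Hence
$a\in\sum_i\alpha_ie_i+[A,A]$ with $\alpha_i\in\F$. The trace of $e_i$ on $V_j$
is $\dim e_iV_j=\delta_{ij}$, while $a$ and all commutators have trace zero on
$V_j$. Thus every $\alpha_j$ is zero.
\end{proof}

\subsection{The superalgebra $\Hn$ and its Hecke subalgebra}
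The superalgebra $\Hn$, which we abbreviate to $A_n$, has even generators
$T_1,\ldots,T_{n-1}$, odd generators $C_1,\ldots,C_n$, and relations
\begin{gather*}
T_i^2=\ep T_i+1,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|>1),\\
C_i^2=1,\qquad C_iC_j=-C_jC_i\quad(i\neq j),\\
T_iC_i=C_{i+1}T_i,\qquad T_iC_j=C_jT_i\quad(j\neq i,i+1).
\end{gather*}
Since $T_i^{-1}=T_i-\ep$, we also have
\begin{equation}\label{eq:TC}
T_i^{-1}C_{i+1}=C_iT_i^{-1},\qquad T_iC_{i+1}=C_iT_i^{-1}+\ep C_{i+1}.
\end{equation}
For $I=\{i_1<\cdots<i_r\}$ write $C_I=C_{i_1}\cdots C_{i_r}$. For
$w\in\mathfrak{S}_n$ let $T_w$ be the product of the $T_i$ along a reduced
expression of $w$.

\begin{lem}[{\cite[Proposition 2.1]{JN}, \cite[\S2]{BK}}]\label{lem:basis}
The elements $C_IT_w$, with $I\subseteq\{1,\ldots,n\}$ and $w\in\mathfrak{S}_n$,
form a basis of $A_n$.
\end{lem}

Thus we have a tower $\F=A_0\subset A_1\subset A_2\subset\cdots$, and the $T_w$
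span a copy of the Iwahori-Hecke algebra $H_n$ inside $A_n$. For $1\leq i\leq n$
put
\[
T_{n,i}=T_{n-1}T_{n-2}\cdots T_i,\qquad T_{i,n}=T_iT_{i+1}\cdots T_{n-1},
\qquad J_n=T_{n,1}T_{1,n},
\]
where $T_{n,n}=1$. The relations give
\begin{equation}\label{eq:slide}
T_{n,i}C_i=C_nT_{n,i}.
\end{equation}
The element $J_n$ is the last Jucys-Murphy element of $H_n$. We need the
following part of Young's seminormal form, in which the \emph{content} of the
box in row $i$ and column $j$ of a Young diagram is $j-i$.

\begin{lem}[{\cite{Ho}, \cite[Chapter 3]{Ma}}]\label{lem:hecke}
Let $n\geq 2$ and suppose that $q^{2d}\neq 1$ for $1\leq d\leq n$. Then $H_n$ is
semisimple, and its irreducible modules $S^\lambda$ are indexed by the
partitions $\lambda$ of $n$. The restriction of $S^\lambda$ to $H_{n-1}$ is the
direct sum of the $S^\mu$ with $\mu$ obtained from $\lambda$ by removing one
box. If this box has content $c$, then $J_n$ acts on the summand $S^\mu$ as
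$q^{2c}$.
\end{lem}

\subsection{A bimodule decomposition}
For $s\in\F$, set $N_1^s=0$ and
\[
N_n^s=A_{n-1}(T_{n-1}-s)A_{n-1}\qquad(n\geq 2).
\]
Here and below, a product of subspaces means the span of the products.

\begin{lem}\label{lem:decomp}
Let $s\in\F$.
\begin{enumerate}
\item For $n\geq 1$, the elements $T_{n,i}$ and $C_nT_{n,i}$ with
$1\leq i\leq n$ form a basis of $A_n$ as a left $A_{n-1}$-module. Moreover
\begin{equation}\label{eq:decomp}
A_n=A_{n-1}\oplus A_{n-1}C_n\oplus N_n^s
\end{equation}
is a direct sum of $\mathbb{Z}_2$-graded $A_{n-1}$-bimodules.
\item For $n\geq 2$, the map $b\mapsto T_{n-1}bT_{n-1}^{-1}$ fixes $A_{n-2}$
pointwise, sends $C_{n-1}$ to $C_n$, and maps $N^s_{n-1}$ into $N_n^s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $T_w$ is uniquely of the form $T_uT_{n,i}$ with
$u\in\mathfrak{S}_{n-1}$, and $C_n$ commutes with $T_u$. So the first assertion
follows from Lemma~\ref{lem:basis}, and so does \eqref{eq:decomp} for $n=1$. Let
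$n\geq 2$. As $C_nT_{n-1}=T_{n-1}C_{n-1}$, our basis consists of $1$, $C_n$ and
the elements $T_{n-1}x$, where $x$ runs over the analogous basis of $A_{n-1}$
over $A_{n-2}$. It remains a basis if each $T_{n-1}x$ is replaced by
$(T_{n-1}-s)x$. The latter elements generate $N_n^s$ as a left $A_{n-1}$-module,
because $T_{n-1}$ commutes with $A_{n-2}$.

(2) Only the last claim needs comment, and only for $n\geq 3$. It follows from
the braid relation, written as
$T_{n-1}(T_{n-2}-s)T_{n-1}^{-1}=T_{n-2}^{-1}(T_{n-1}-s)T_{n-2}$.
\end{proof}

\section{A Markov trace on $\Hn$}\label{sec:trace}

In this section we construct the trace $t$. We show that under \eqref{eq:cond}
its kernel contains $\rad A_n$ but contains no nonzero ideal. In the proofs, $T$
stands for $T_{n-1}$.

\subsection{Construction of the trace}
Let $E_n\colon A_n\to A_{n-1}$ be the projection onto the first summand of
\eqref{eq:decomp} for $s=z$. It is a parity preserving map of
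$A_{n-1}$-bimodules, and
\[
E_n(1)=1,\qquad E_n(C_n)=0,\qquad E_n(T_{n-1}^{\pm1})=\pm z .
\]
The linear forms $E_1E_2\cdots E_n\colon A_n\to\F$ extend one another, so we
denote all of them by $t$. Note that $t(a)=t(E_n(a))$ for $a\in A_n$, and that
$t$ vanishes on odd elements.

\begin{prop}\label{prop:trace}
We have $t(xa)=t(ax)$ for all $x,a\in A_n$.
\end{prop}

\begin{proof}
We use induction on $n$. Since $A_1$ is commutative, let $n\geq 2$. For
$x\in A_{n-1}$ we have $t(xa)=t(xE_n(a))=t(E_n(a)x)=t(ax)$. As $A_{n-1}$ and $T$
generate $A_n$, it remains to show that $t(Ta)=t(aT)$. By \eqref{eq:decomp} with
$s=0$, we may assume that $a$ is one of $b$, $C_nb$, $bTb'$ with
$b,b'\in A_{n-1}$ homogeneous.

If $a=b$, both sides equal $z\,t(b)$.

If $a=C_nb$ with $b$ even, both sides vanish by parity. If $b$ is odd, then
\eqref{eq:TC} and $C_nT=TC_{n-1}$ give
\[
t(TC_nb)=-z\,t(C_{n-1}b),\qquad t(C_nbT)=-t(bC_nT)=-z\,t(bC_{n-1}),
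\]
and these agree by induction.

Finally let $a=bTb'$. Lemma~\ref{lem:decomp}(2) gives
$E_n(TbT^{-1})=E_{n-1}(b)$, and hence $E_n(TbT)=E_{n-1}(b)+\ep zb$. The same
holds for $b'$. Therefore
\[
t(TbTb')=t\big(E_{n-1}(b)E_{n-1}(b')\big)+\ep z\,t(bb')=t(bTb'T).\qedhere
\]
\end{proof}

\subsection{Vanishing on the radical}

\begin{lem}\label{lem:cocenter}
Every even element of $A_n$ lies in $H_n+[A_n,A_n]$.
\end{lem}

\begin{proof}
For $1\leq k\leq n$, let $G_k$ be the subalgebra generated by
$T_k,\ldots,T_{n-1}$. It commutes with $A_{k-1}$. Put $V_k=(A_k)_{\bar0}G_k$, so
that $V_n=(A_n)_{\bar0}$ and $V_1=H_n$. It suffices to show that
$V_k\subseteq V_{k-1}+[A_n,A_n]$ for $k\geq 2$.

By \eqref{eq:decomp}, $V_k$ is spanned by even elements of the forms $bg$,
$bT_{k-1}b'g$ and $bC_kg$, where $g\in G_k$ and $b,b'\in A_{k-1}$ are
homogeneous. The first lies in $V_{k-1}$. Modulo $[A_n,A_n]$, the second
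satisfies
\[
bT_{k-1}b'g=bT_{k-1}gb'\equiv b'bT_{k-1}g\in V_{k-1}.
\]
In the third, $b$ is odd. Hence $bC_kg=-C_kgb\equiv-bC_kg$, and so
$bC_kg\equiv 0$.
\end{proof}

\begin{prop}\label{prop:rad}
If $H_n$ is semisimple, then $t(\rad A_n)=0$.
\end{prop}

\begin{proof}
Being a product of matrix algebras over $\F$, the algebra $H_n$ is spanned by
idempotents. By Lemmas~\ref{lem:cocenter} and~\ref{lem:idem}, every even element
of $\rad A_n$ lies in $[A_n,A_n]$, so it is killed by $t$ by
Proposition~\ref{prop:trace}. Odd elements are also killed by $t$. The radical
is stable under the parity automorphism, so it is the sum of its even and odd
parts.
\end{proof}

\subsection{Non-degeneracy}
For $n\geq 2$, consider the $A_{n-1}$-bimodule
\[
K_n=A_{n-1}\oplus N_n^s ,
\]
which does not depend on $s$.

\begin{lem}\label{lem:K}
The space $K_n$ contains no nonzero right ideal of $A_n$.
\end{lem}

\begin{proof}
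We first check, by induction on $n\geq 1$, that
\begin{equation}\label{eq:dual}
T_{n,i}T_{j,n}\in\delta_{ij}+N_n^0\qquad(1\leq j\leq i\leq n).
\end{equation}
This is clear for $i=n$. For $i<n$, the left hand side is $TbT=TbT^{-1}+\ep Tb$
with $b=T_{n-1,i}T_{j,n-1}\in\delta_{ij}+N^0_{n-1}$, and
Lemma~\ref{lem:decomp}(2) applies.

Let $B$ be the subalgebra $A_{n-1}\oplus A_{n-1}C_n$. Since $C_nT=TC_{n-1}$, we
have $BN_n^0\subseteq N_n^0$. Suppose that $a\neq 0$ and $aA_n\subseteq K_n$. By
Lemma~\ref{lem:decomp}(1) we can write $a=\sum_{i\geq j}a_iT_{n,i}$ with
$a_i\in B$ and $a_j\neq 0$. By \eqref{eq:slide},
\[
aC_j=a_jC_nT_{n,j}+\sum_{i>j}a_iC_jT_{n,i}.
\]
Now \eqref{eq:dual} gives $aT_{j,n}\in a_j+N_n^0$ and
$aC_jT_{j,n}\in a_jC_n+N_n^0$. Thus both $a_j$ and $a_jC_n$ lie in
$B\cap K_n=A_{n-1}$. This forces $a_j=0$, a contradiction.
\end{proof}

Put $D_n=J_n^{-1}C_nJ_n$. By \eqref{eq:slide} we have
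$D_n=T_{1,n}^{-1}C_1T_{1,n}$, so that
\begin{equation}\label{eq:D}
D_1=C_1,\qquad D_n=T_{n-1}^{-1}D_{n-1}T_{n-1}\quad(n\geq 2).
\end{equation}

\begin{lem}\label{lem:Y}
For $n\geq 2$, we have $(C_n+D_n)\ker E_n\subseteq K_n$.
\end{lem}

\begin{proof}
We need two properties of $D_n$. First, \eqref{eq:D} and $T^{-1}=T-\ep$ give
\[
D_n=TD_{n-1}T^{-1}+\ep\big((T-s)D_{n-1}-D_{n-1}(T-s)\big)
\]
for any $s$. By Lemma~\ref{lem:decomp}(2) and induction on $n$, it follows that
\begin{equation}\label{eq:DC}
D_n-C_n\in N_n^s\qquad\text{for every }s\in\F.
\end{equation}
Second, the map $x\mapsto T_{1,n}xT_{1,n}^{-1}$ sends $D_n$ to $C_1$, and sends
the generators $T_k$, $C_k$ of $A_{n-1}$ to $T_{k+1}$, $C_{k+1}$. Hence $D_n$,
like $C_n$, commutes with the even elements of $A_{n-1}$ and anticommutes with
the odd ones.

Now $\ker E_n$ is generated by $C_n$ and $T-z$ as an $A_{n-1}$-bimodule. By the
second property, it is enough to treat these two elements. By \eqref{eq:TC}, the
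space $N_n^{\ep}=A_{n-1}T^{-1}A_{n-1}$ is stable under right multiplication by
$C_n$. So \eqref{eq:DC} gives
\[
(C_n+D_n)C_n=2+(D_n-C_n)C_n\in 2+N_n^{\ep}\subseteq K_n.
\]
Since $T-z=T^{-1}+z$, we also obtain from \eqref{eq:D} and \eqref{eq:DC} that
\begin{align*}
(C_n+D_n)(T-z)&=C_n(T-z)+D_n(T^{-1}+z)\\
&=TC_{n-1}+T^{-1}D_{n-1}+z(D_n-C_n)\in K_n.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:nondeg}
Assume \eqref{eq:cond}. If $M$ is a two-sided ideal of $A_n$ with $t(M)=0$, then
$M=0$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ the kernel of $t$ is $\F C_1$, which contains
no nonzero ideal. Let $n\geq 2$. Then $E_n(M)$ is an ideal of $A_{n-1}$ killed
by $t$, so $E_n(M)=0$. By Lemma~\ref{lem:Y} the right ideal $(C_n+D_n)M$ lies in
$K_n$, and by Lemma~\ref{lem:K} it is zero. Multiplying by $J_n$, we get
\begin{equation}\label{eq:anti}
(J_nC_n+C_nJ_n)M=0.
\end{equation}

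Suppose that $M\neq 0$, and regard $M$ as a left $H_n$-module. By
Lemma~\ref{lem:hecke}, it is a direct sum of irreducible $H_{n-1}$-modules on
each of which $J_n$ acts as a scalar. On a summand isomorphic to $S^\mu$, this
scalar is $q^{2c}$, where $c$ is the content of a box that can be added to
$\mu$. Fix one summand $V\cong S^\mu$, with scalar $q^{2c}$. As $C_n$ is
invertible and commutes with $H_{n-1}$, we have $C_nV\cong S^\mu$. So $C_nV$
lies in the sum of the summands isomorphic to $S^\mu$. By \eqref{eq:anti}, $J_n$
acts on $C_nV$ as $-q^{2c}$. Therefore
\[
-q^{2c}=q^{2c'},
\]
where $c'$ is also the content of a box that can be added to $\mu$. In
particular $c\neq c'$.

Both contents lie between $-\ell(\mu)$ and $\mu_1$, where $\ell(\mu)$ is the
number of rows of $\mu$. Moreover $\mu_1+\ell(\mu)\leq|\mu|+1=n$. Hence
$d=|c-c'|$ satisfies $1\leq d\leq n$ and $q^{2d}=-1$, contrary to
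\eqref{eq:cond}.
\end{proof}

\begin{rem}\label{rem:JM}
By \eqref{eq:D}, the elements $L_n=C_nD_n$ satisfy $L_1=1$ and
$L_{n+1}=(T_n+\ep C_nC_{n+1})L_nT_n$. So they are the Jucys-Murphy elements of
$\Hn$, and $C_n+D_n=C_n(1+L_n)$. The factors $1+L_j$ are the ones whose
invertibility is required in \cite{LS1}. Working with two-sided ideals lets us
avoid the spectrum of $L_n$ and use only that of $J_n$.
\end{rem}

\section{Semisimplicity criterion for $\Hn$}\label{sec:criterion}

In this section we show that $A_n$ is not semisimple when \eqref{eq:cond} fails,
and then deduce the main theorem.

\subsection{A module which is not semisimple}

\begin{prop}\label{prop:nonss}
If $m\geq 1$ and $q^{4m}=1$, then $A_m$ is not semisimple.
\end{prop}

\begin{proof}
Let $U=A_m\otimes_{H_m}\F$, where each $T_i$ acts on $\F$ as $q$, and put
$u=1\otimes 1$. By Lemma~\ref{lem:basis}, the vectors $C_Iu$ form a basis of
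$U$. The map $f\mapsto f(u)$ identifies the vector space $\End_{A_m}(U)$ with
\[
W=\{w\in U\mid T_iw=qw\text{ for }1\leq i<m\}.
\]
From the relations and \eqref{eq:TC} we compute
\begin{align*}
T_iu&=qu, & T_iC_{i+1}u&=q^{-1}C_iu+\ep C_{i+1}u,\\
T_iC_iu&=qC_{i+1}u, & T_iC_iC_{i+1}u&=-q^{-1}C_iC_{i+1}u+\ep u,
\end{align*}
and $T_i$ commutes with the remaining $C_j$. Hence $w=\sum_Iw_IC_Iu$ satisfies
$T_iw=qw$ if and only if
\[
w_{I\cup\{i+1\}}=q^2w_{I\cup\{i\}}\quad\text{and}\quad w_{I\cup\{i,i+1\}}=0
\qquad\text{whenever }i,i+1\notin I.
\]
If $w\in W$ and $|I|\geq 2$, the first condition lets us move the smallest
element of $I$ up until it is adjacent to the next one. The second condition
then gives $w_I=0$. It follows that
\[
W=\F u\oplus\F\gamma u,\qquad\text{where }\gamma=\sum_{j=1}^mq^{2j}C_j .
\]
Since $q^4\neq 1$ and $q^{4m}=1$, we have $\gamma^2=\sum_{j=1}^mq^{4j}=0$. So
the endomorphism $f$ with $f(u)=\gamma u$ satisfies $f^2=0$, and
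$\End_{A_m}(U)\cong\F[x]/(x^2)$. This algebra is not semisimple, and hence
neither is the module $U$.
\end{proof}

\begin{lem}\label{lem:descent}
If $A_n$ is semisimple, then so is $A_{n-1}$.
\end{lem}

\begin{proof}
Let $y\in\rad A_{n-1}$. Since $A_n$ is a product of matrix algebras, $y=yay$ for
some $a\in A_n$. Applying $E_n$ gives $(1-yE_n(a))y=0$. The first factor is
invertible because $yE_n(a)\in\rad A_{n-1}$. Thus $y=0$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:main}
For $n\geq 1$, the following are equivalent.
\begin{enumerate}
\item The Hecke-Clifford superalgebra $\Hn$ is semisimple.
\item $q^{4d}\neq 1$ for all $1\leq d\leq n$.
\item Either $h=\infty$, or $h$ is odd and $h>n$, or $h$ is even and $h>2n$.
\end{enumerate}
\end{thm}

\begin{proof}
The order of $q^4$ is $h/2$ if $h$ is even, and $h$ otherwise. So (2) and (3)
are equivalent.

Assume (1). By Lemma~\ref{lem:descent}, $A_d$ is semisimple for every $d\leq n$,
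and Proposition~\ref{prop:nonss} gives (2).

Assume (2). Then $H_n$ is semisimple by Lemma~\ref{lem:hecke} (trivially so if
$n=1$). Hence $t$ vanishes on the ideal $\rad A_n$ by
Proposition~\ref{prop:rad}, and this ideal is zero by
Proposition~\ref{prop:nondeg}.
\end{proof}

\begin{rem}
Our standing assumption $q^4\neq 1$ leaves out $h=2$. This case is implicitly
left out in \cite{CW} as well, where one divides by $q+q^{-1}$. It has to be:
$\mathcal{H}_1(q)\cong\F\times\F$ is always semisimple, whereas $h>2n$ fails for
$h=2$ and $n=1$.

The field, on the other hand, need not be algebraically closed.
Proposition~\ref{prop:nonss} and Lemma~\ref{lem:descent} hold over any field of
characteristic different from $2$ with the same proofs, and a finite dimensional
algebra is semisimple if it becomes so over the algebraic closure.
\end{rem}

\end{document}
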